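\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\unu}{\underline{\nu}}

\title{A Short Proof of Complete Convergence for the\\
Contact Process in a Dynamic Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on $\zz^d$ whose sites are blocked and unblocked
independently, and give a short proof of Remenik's complete convergence theorem, for all
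parameters and all initial distributions. The proof needs no block conditions and no
comparison with oriented percolation. We show instead that a surviving process lives inside
a cube for longer than any power of its side, while it crosses the cube in polynomial time.
It follows that, on survival, the distance from the origin to the nearest particle is tight,
and duality turns this into complete convergence.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $d\geq1$ and $\alpha,\beta,\delta>0$. The subject of this paper is the Markov process
$\eta_t$ on $\cx=\{-1,0,1\}^{\zz^d}$ studied in \citet{remenik}. A site is called
\emph{blocked}, \emph{vacant} or \emph{occupied} according as its state is $-1$, $0$ or $1$.
With $f_1$ denoting the proportion of its $2d$ nearest neighbors that are occupied, a site
changes state as follows:
\begin{center}
\begin{tabular}{rclll}
$0$ & $\longrightarrow$ & $1$ & at rate & $\beta f_1$,\\
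$1$ & $\longrightarrow$ & $0$ & at rate & $1$,\\
$0,1$ & $\longrightarrow$ & $-1$ & at rate & $\alpha$,\\
$-1$ & $\longrightarrow$ & $0$ & at rate & $\alpha\delta$.
\end{tabular}
\end{center}
The blocked sites form the \emph{environment}. It consists of independent two-state chains,
so from any initial state it converges to the product measure $\mu_\rho$ under which a site
is blocked with probability $\rho=1/(1+\delta)$. The occupied sites, or \emph{particles},
perform a contact process on the remaining sites. We write $A_t$ for the set of occupied
sites and $\tau=\inf\{t\geq0:A_t=\emptyset\}$ for the extinction time.

Two invariant measures are always present. The lower one, $\unu$, has environment $\mu_\rho$
and no particles. The upper one, $\onu$, is the limiting law of the process started with all
sites occupied. We will prove the following result, which is Theorem 2 of \citet{remenik}.

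\begin{teo}\label{thm:main}
For every probability measure $\mu$ on $\cx$, the law of $\eta_t$ under $\pp^\mu$ converges
weakly, as $t\to\infty$, to
\[\pp^\mu(\tau<\infty)\,\unu+\pp^\mu(\tau=\infty)\,\onu.\]
\end{teo}

For the ordinary contact process in several dimensions, complete convergence was at first
known only for large birth rates; \citet{schonmann} gave an elementary proof in that regime.
The general case is due to \citet{bg}, who adapted the renormalization of \citet{bgn}. One
first finds a space-time box in which a fully occupied cube reproduces itself, with high
probability, both on the top and on the sides. These events are then assembled into a
supercritical oriented percolation, and estimates for oriented percolation are used to verify
a criterion for complete convergence (see Section I.2 of \citet{ligg99}).

Remenik's proof adapts all of these steps, with a separate argument for $d=1$. It must then
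decouple the process from its dual, because the two share the environment. Later work on
related models, such as \citet{ma}, \citet{ss} and \citet{bn}, also goes through this block
construction. We know of no earlier proof that avoids it and covers all parameters and all
dimensions, even for the ordinary contact process.

Our proof compares two time scales. The starting point is that a process which travels far
crosses many disjoint shells, and in each shell it makes an independent attempt to live for a
long time (Lemma \ref{lem:shell}). This gives a recursion: multiplying the side of a large
cube by $8M$ multiplies the lifetime inside it by a factor exponential in $M$. Hence the
lifetime exceeds every power of the side. The time needed to cross the cube is at most a
fixed power of the side, by a doubling argument. So a process that lives in a cube has ample
time to settle in the concentric cube of half the size. Repeating this brings a particle
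within bounded distance of the origin at any prescribed time, and one application of duality
finishes the proof. Besides the graphical construction and textbook probability, the only
result we quote is the Harris--FKG inequality.

Several ingredients are borrowed. Fully occupied cubes, the square-root trick and steering by
orthants come from \citet{bgn} and \citet{bg}. The duality relation, the device of restarting
in the worst possible environment, and the comparison in Lemma \ref{lem:env} come from
\citet{remenik}; we prove the forms we need. The last step is a variant of the criterion in
Theorem I.1.12 of \citet{ligg99}, which \citet{ss} extend to evolving environments.
Independent trials in disjoint annuli are familiar from percolation, and lifetimes are played
against crossing times in work on finite graphs, for instance \citet{sv}. What is new, as far
as we know, is the recursion of Section \ref{sec:cube} and its use in place of the block
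construction. That construction also shows that the critical process dies out. We neither use
nor reprove this fact, since our argument applies whenever survival has positive probability.

Section \ref{sec:prelim} collects the basic properties of the process. The lifetime in a cube
is estimated in Section \ref{sec:cube}, tightness is obtained in Section \ref{sec:tight}, and
Theorem \ref{thm:main} is deduced in Section \ref{sec:cc}.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the supremum norm and $Q_r=\{x\in\zz^d:|x|\leq r\}$. By an \emph{orthant}
we mean one of the $2^d$ closed orthants. For $D\subseteq\zz^d$, let $\chi_D$ be the
configuration equal to $1$ on $D$ and to $-1$ elsewhere. In the coordinatewise order it is
the smallest configuration in which $D$ is occupied. We write $\pp^D$ when the process starts
from $\chi_D$, abbreviate $\pp^{\{0\}}$ to $\pp^0$, and set
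\[\theta=\pp^0(\tau=\infty).\]
We denote by $\nu_D$ the law obtained by sampling the environment from $\mu_\rho$ and
occupying exactly the unblocked sites of $D$.

\subsection{Graphical representation and restarts}

The process is built from independent Poisson processes of \emph{marks}. For each ordered
pair $x,y$ of neighbors, \emph{arrows} from $x$ to $y$ occur at rate $\beta/(2d)$; an arrow
makes $y$ occupied if $x$ is occupied and $y$ is vacant. At each site, \emph{deaths} (rate
$1$) turn $1$ into $0$, \emph{blockings} (rate $\alpha$) set the state to $-1$, and
\emph{unblockings} (rate $\alpha\delta$) turn $-1$ into $0$. Equivalently, $y\in A_t$ if and
only if there is an \emph{active path} from $A_0\times\{0\}$ to $(y,t)$, that is, a path
which runs forward in time, changes site only along arrows, and meets no death and no blocked
space-time point. Let $\cf_t$ be generated by $\eta_0$ and the marks up to time $t$.

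We use the same marks for all initial conditions, and write $A^D_t$ and $A^{\nu_D}_t$ for the
occupied sets starting from $\chi_D$ and $\nu_D$. Every mark acts by an order-preserving map.
Arrows and unblockings can only raise the configuration, and deaths and blockings can only
lower it. Hence $\eta_t$ is increasing in $\eta_0$, in the arrows and in the unblockings, and
decreasing in the other marks. As usual, monotonicity in $\eta_0$ implies that the limit
$\onu$ exists and is invariant.

The process \emph{confined} to a cube containing $A_0$ is obtained by erasing all arrows that
do not have both ends in the cube. Its occupied set depends only on the marks inside the
cube. For the cube $Q_r$ we denote this set by ${}_rA_t$ and its extinction time by $\tau_r$.
Let
\[\sigma_r=\inf\{t\geq0:A_t\not\subseteq Q_{r-1}\}.\]
If $A_0\subseteq Q_{r-1}$, then ${}_rA_t=A_t$ for $t\leq\sigma_r$, and when $\sigma_r<\infty$
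exactly one site of norm $r$ is occupied at time $\sigma_r$.

Let $S$ be a stopping time and $D\subseteq A_S$ an $\cf_S$-measurable set. The \emph{copy
started from $D$ at time $S$} is obtained by applying the marks after time $S$ to $\chi_D$.
It stays below $\eta_t$, and given $\cf_S$ its law is $\pp^D$. In the same way, a confined
copy started from particles of ${}_rA_S$ stays inside ${}_rA_t$, provided its cube lies in
$Q_r$. Whenever a site has to be chosen, we take the first admissible one in a fixed
enumeration of $\zz^d$.

One particle can fill a cube in unit time, since all the sites may be unblocked and then
reached by arrows before any death or blocking occurs there. Thus
\[p_n:=\min_{x\in Q_n}\pp^{\{x\}}({}_nA_1=Q_n)>0.\]
We will also use L\'evy's zero--one law in the following form. Let $H\in\cf_\infty$, let
$J_k\in\cf_k$ for $k=0,1,\dots$, and let $p>0$. Then
\begin{equation}\label{eq:levy}
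\pp(H\mid\cf_k)\geq p\text{ on $J_k$ for all $k$}\quad\Longrightarrow\quad
\{J_k\text{ infinitely often}\}\subseteq H\ \text{ a.s.}
\end{equation}
For example, $J_k=\{A_k\neq\emptyset\}$ and $p=p_r$ give
\begin{equation}\label{eq:exit}
\{\tau=\infty\}\subseteq\{\sigma_r<\infty\}\quad\text{a.s.}
\end{equation}

\subsection{Duality and survival}

For all $C,D\subseteq\zz^d$,
\begin{equation}\label{eq:dual}
\pp^{\nu_D}(A_t\cap C\neq\emptyset)=\pp^{\nu_C}(A_t\cap D\neq\emptyset).
\end{equation}
Indeed, the left side is the probability of an active path from $D\times\{0\}$ to
$C\times\{t\}$ in the stationary environment. That environment is reversible and independent
of the arrows and deaths, so reversing time and the direction of the arrows gives the right
side.

The environment under $\onu$ has law $\mu_\rho$, so $\onu$ is stochastically smaller than
$\nu_{\zz^d}$. By invariance and \eqref{eq:dual},
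$\onu(\eta(x)=1)\leq\pp^{\nu_{\zz^d}}(x\in A_t)=\pp^{\nu_{\{x\}}}(\tau>t)$ for every $t$.
Therefore
\begin{equation}\label{eq:density}
\onu(\eta(x)=1)\leq\pp^{\nu_{\{x\}}}(\tau=\infty).
\end{equation}

Duality requires the stationary environment, whereas restarts use the worst one. The next
lemma connects the two.

\begin{lem}\label{lem:env}
For every finite nonempty $D\subseteq\zz^d$,
\[\lim_{n\to\infty}\pp\big(A^{\nu_D}_t\subseteq A^{Q_n}_t\text{ for all }t\geq0\big)=1.\]
\end{lem}

\begin{proof}
Let $u_x$ be the time of the first unblocking at $x$. Let $h_x$ be the first time at which a
chain of arrows with increasing times leads from $D$ to $x$, with $h_x=0$ for $x\in D$. The
expected number of chains of $m$ arrows that start in $D$ and are completed by time $s$ is
$|D|(\beta s)^m/m!$. If $x$ is at distance $m\geq1$ from $D$, the choice $s=m/(e^2\beta)$
gives
\[\pp(h_x\leq u_x)\leq\pp(h_x\leq s)+\pp(u_x>s)
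\leq|D|e^{-m}+e^{-\alpha\delta m/(e^2\beta)}.\]
This is summable over $x$. So almost surely, for all large $n$, the cube $Q_n$ contains every
$x$ with $h_x\leq u_x$, and in particular it contains $D$.

For such $n$, an active path of the process started from $\nu_D$ visits only points $(x,t)$
with $x\in Q_n$ or $t>u_x$. If a point of either kind is unblocked for that process, it is
unblocked for the process started from $\chi_{Q_n}$. So the path is active for the latter
too.
\end{proof}

\begin{lem}\label{lem:surv}
If $\theta=0$, then $\onu=\unu$. If $\theta>0$, then $\pp^{Q_n}(\tau<\infty)\to0$ as
$n\to\infty$.
\end{lem}

\begin{proof}
We have $\theta\geq p_n\pp^{Q_n}(\tau=\infty)$. So if $\theta=0$, Lemma \ref{lem:env} gives
$\pp^{\nu_{\{x\}}}(\tau=\infty)=0$, and by \eqref{eq:density} there are no particles under
$\onu$. If $\theta>0$, consider the event that $A^{\{x\}}_t$ survives for some $x$. It has
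positive probability and is invariant under translations, so by ergodicity of the marks it
has probability one. Since $A^{\{x\}}_t\subseteq A^{Q_n}_t$ for $x\in Q_n$, the claim follows.
\end{proof}

\subsection{Positive correlations}

The Harris--FKG inequality for a Poisson process \citep[Theorem 20.4]{lp} states that two
bounded measurable functions are nonnegatively correlated if both increase when points are
added in a given measurable set and decrease when points are added in its complement. Call an
event \emph{increasing} if it is preserved by adding arrows or unblockings and by removing
deaths or blockings. If $E_1,\dots,E_m$ are increasing and equally likely, the inequality
applied to their complements gives the square-root trick:
\begin{equation}\label{eq:sqrt}
\pp(E_1^c)\leq\pp(E_1^c\cap\dots\cap E_m^c)^{1/m}.
\end{equation}

\section{Survival in a cube}\label{sec:cube}

In this section and the next we assume that $\theta>0$. For an integer $L\geq1$ and a real
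$T>0$, call the pair $(L,T)$ \emph{good} if
\[\pp^0(\tau_L>T)\geq\theta/2.\]
The first lemma shows that enlarging the cube by a factor of order $M$ makes early extinction
exponentially unlikely in $M$, for a process that reaches the boundary.

\begin{lem}\label{lem:shell}
Let $(L,T)$ be good, let $D\subseteq Q_L$, and let $M\geq1$ and $R\geq4ML$ be integers. Then
\[\pp^D(\sigma_R<\infty,\ \tau_R\leq T)\leq(1-\theta/2)^M.\]
\end{lem}

\begin{proof}
For $1\leq j\leq M$ put $S_j=\sigma_{3jL}$. When $S_j<\infty$, let $x_j$ be the site of norm
$3jL$ occupied at that time. Let $F_j$ be the event that $S_j<\infty$ and that the copy
started from $x_j$ at time $S_j$, confined to $x_j+Q_L$, lives for a time at most $T$. If
$\sigma_R<\infty$, then every $S_j$ is finite and $x_j\in{}_RA_{S_j}$. Since also
$x_j+Q_L\subseteq Q_R$,
\[\{\sigma_R<\infty,\ \tau_R\leq T\}\subseteq F_1\cap\dots\cap F_M.\]

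The pair $(S_i,x_i)$ is determined by the marks inside $Q_{3iL}$. Hence $F_1,\dots,F_{j-1}$
are determined by the marks inside $Q_{(3j-2)L}$. Condition on these marks, over the whole
time axis. The other marks are still independent Poisson processes, and $S_j$ is now a
stopping time for them. The $j$th copy uses only these other marks, after time $S_j$, because
$x_j+Q_L$ is disjoint from $Q_{(3j-2)L}$. The strong Markov property therefore gives
\[\pp^D(F_1\cap\dots\cap F_j)\leq\pp^0(\tau_L\leq T)\,\pp^D(F_1\cap\dots\cap F_{j-1}),\]
and the lemma follows by induction.
\end{proof}

An exponentially small failure probability allows us to repeat the experiment exponentially
many times. This is the source of the following estimate.

\begin{prop}\label{prop:life}
For every integer $K\geq1$ and all large $r$,
\[\pp^0(\sigma_r<\infty,\ \tau_r\leq r^K)\leq r^{-2}.\]
\end{prop}

\begin{proof}
We begin by fixing the constants. Take $M$ so large that
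\[\varepsilon=(1-\theta/2)^M\quad\text{and}\quad N=2(8M)^{2K+1}
\quad\text{satisfy}\quad N(3\varepsilon)^{2^{-d}}\leq1/4.\]
By Lemma \ref{lem:surv} there is an $n$ with $\pp^{Q_n}(\tau<\infty)\leq\varepsilon$. Call a
fully occupied translate of $Q_n$ a \emph{seed}, and take an integer $k$ with
$(1-p_n)^k\leq\min\{\varepsilon,\theta/8\}$. If $R\geq n$, every site of $Q_R$ belongs to a
translate of $Q_n$ contained in $Q_R$. So, from any initial state with $A_0\subseteq Q_R$ and
for any $s\geq0$, the Markov property gives
\begin{equation}\label{eq:seed}
\pp\big(\tau_R>s+k,\ {}_RA_t\text{ contains no seed for }s\leq t\leq s+k\big)
\leq\min\{\varepsilon,\theta/8\}.
\end{equation}
Finally, $\pp^0(\tau_L>2k)\to\pp^0(\tau>2k)\geq\theta$ as $L\to\infty$, so we can fix
$L_0\geq n$ with $\pp^0(\tau_{L_0}>2k)\geq7\theta/8$. Then $(L_0,2k)$ is good, and by
\eqref{eq:seed},
\begin{equation}\label{eq:first}
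\pp^0\big({}_{L_0}A_t\text{ contains a seed for some }t\big)\geq3\theta/4.
\end{equation}

We claim that, for $L\geq L_0$ and $T\geq2k$,
\begin{equation}\label{eq:rec}
(L,T)\text{ good}\quad\Longrightarrow\quad\big(8ML,\,(8M)^{2K+1}T\big)\text{ good}.
\end{equation}
Put $R=4ML$. By \eqref{eq:exit}, the choice of $n$ and Lemma \ref{lem:shell}, we have
$\pp^{Q_n}(\tau_R\leq T)\leq2\varepsilon$. For an orthant $O$, let $E_O$ be the event that
${}_RA_t$ contains a seed with center in $O$ for some $t\geq T/2$. By \eqref{eq:seed} with
$s=T/2$, the union of these $2^d$ events has $\pp^{Q_n}$-probability at least
$1-3\varepsilon$. They are increasing and, by symmetry, equally likely. Thus \eqref{eq:sqrt}
yields
\[\pp^{Q_n}(E_O^c)\leq(3\varepsilon)^{2^{-d}}\leq\frac1{4N}\qquad\text{for every }O.\]

Suppose that at some stopping time the process confined to $Q_{2R}$ contains a seed centered
at $x\in Q_R$. Start a copy from this seed, confined to $x+Q_R\subseteq Q_{2R}$, and choose
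an orthant $O$ containing $-x$. With conditional probability at least $1-1/(4N)$, the copy
contains, at least $T/2$ time units later, a seed centered at $x+y$ for some $y\in O\cap Q_R$.
As $x_iy_i\leq0$ for all $i$, the new center is again in $Q_R$, and we can repeat the step
from the first time this happens. Starting with the seed in \eqref{eq:first} and making $N$
steps, we obtain
\[\pp^0(\tau_{2R}>NT/2)\geq\frac{3\theta}4\Big(1-\frac1{4N}\Big)^N
\geq\frac{9\theta}{16}>\frac\theta2.\]
This proves \eqref{eq:rec}.

By induction, the pairs $(L_i,T_i)=\big((8M)^iL_0,\,2k(8M)^{(2K+1)i}\big)$ are all good.
Given a large $r$, take the largest $i$ with $L_i\leq\sqrt r$. Then
$T_i\geq\big(\sqrt r/(8ML_0)\big)^{2K+1}\geq r^K$. Lemma \ref{lem:shell}, applied to this
pair with $\lfloor\sqrt r/4\rfloor$ shells, bounds the probability in the statement by
$(1-\theta/2)^{\lfloor\sqrt r/4\rfloor}$, which is at most $r^{-2}$ for large $r$.
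\end{proof}

\section{Tightness}\label{sec:tight}

Our aim now is to show that a surviving process has a particle near the origin at any given
large time. We first describe how to move a particle in a chosen direction.

The sphere $\{y:|y|=r\}$ is covered by the $d2^d$ sets
\[\Gamma_r(i,O)=\{y\in O:|y|=|y_i|=r\},\qquad1\leq i\leq d,\quad O\text{ an orthant},\]
and the symmetries of the lattice permute these sets transitively. A \emph{move} of length
$r$, duration $T$ and type $(i,O)$ consists of starting a copy from a particle $x$ at a
stopping time. The move \emph{succeeds} if the copy occupies a site of $x+\Gamma_r(i,O)$
within time $T$. In that case the next move starts from the first such site, at the moment it
is reached. By symmetry, if $\pp^0(\sigma_r\leq T)\geq\theta/2$, then a move of any type
succeeds with conditional probability at least
\[c=\frac{\theta}{d\,2^{d+1}}.\]

\begin{lem}\label{lem:cross}
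There is an integer $a\geq1$ such that $\pp^0(\sigma_r\leq r^a)\geq\theta/2$ for all
$r\in\{2,4,8,\dots\}$.
\end{lem}

\begin{proof}
Choose an integer $m$ with $(1-c^2)^m\leq\theta/2$. By \eqref{eq:exit} we can choose $a$ so
that $2^a\geq2m$ and the inequality holds for $r=2$. Suppose it holds for $r$. At each of the
times $2jr^a$, $0\leq j<m$, pick a particle $x$ if there is one, and an orthant $O$
containing $x$. From $x$ make two consecutive moves of length $r$, duration $r^a$ and type
$(1,O)$. Both succeed with conditional probability at least $c^2$, and then a site of norm at
least $2r$ has been occupied by time $2(j+1)r^a$. Hence
\[\pp^0(\tau=\infty,\ \sigma_{2r}>2mr^a)\leq(1-c^2)^m\leq\theta/2.\]
Since $2mr^a\leq(2r)^a$, the inequality holds for $2r$.
\end{proof}

\begin{prop}\label{prop:tight}
For every initial distribution $\mu$,
\[\lim_{r\to\infty}\limsup_{t\to\infty}\pp^\mu(\tau=\infty,\ A_t\cap Q_r=\emptyset)=0.\]
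\end{prop}

\begin{proof}
We first work under $\pp^0$. Put $b=a+2$, fix $t$, and define
\[G_r=\big\{A_u\cap Q_{2r}\neq\emptyset\text{ for all }u\geq0
\text{ with }t-r^b\leq u\leq t\big\}.\]
Below, $r$ is a power of $2$ exceeding a constant that does not depend on $t$. By Proposition
\ref{prop:life} with $K=b+1$,
\begin{equation}\label{eq:short}
\pp^0\big(\sigma_r<\infty,\ \tau_r\leq(2r)^b\big)\leq r^{-2}.
\end{equation}
Together with \eqref{eq:exit}, this gives
\begin{equation}\label{eq:top}
\pp^0(\tau=\infty,\ G_r^c)\leq r^{-2}\qquad\text{if }(2r)^b\geq t.
\end{equation}
We claim that
\begin{equation}\label{eq:halve}
\pp^0(G_{2r}\setminus G_r)\leq2/r\qquad\text{if }(2r)^b<t.
\end{equation}

The interval $[t-(2r)^b,\,t-r^b]$ contains $r$ consecutive subintervals of length
$(3d+1)r^a$. At the beginning of each of them, if there is a particle in $Q_{4r}$, we pick
one and make an \emph{attempt} from it. An attempt consists of $3d+1$ consecutive moves of
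length $r$ and duration $r^a$, and it is abandoned as soon as a move fails. A move from $x$
always uses an orthant containing $-x$. Each index $i\in\{1,\dots,d\}$ is used in three of
the first $3d$ moves, and the last move uses $i=1$.

A successful move of this kind increases none of the numbers $\max\{|x_l|,r\}$, where $x$ is
the current position and $1\leq l\leq d$. For $l=i$ it lowers this number by $r$, or else
brings it to $r$. So the last move of an attempt, if it is made, starts from a site
$z\in Q_r$, at a stopping time $S\in[t-(2r)^b,\,t-r^b]$.

On $G_{2r}$ all $r$ attempts are made. Each is decided within its own subinterval, and by
Lemma \ref{lem:cross} all its moves succeed with conditional probability at least $c^{3d+1}$.
Thus
\[\pp^0(G_{2r},\text{ no attempt succeeds})\leq(1-c^{3d+1})^r\leq1/r.\]
Call an attempt \emph{short-lived} if it succeeds, but the copy started from $z$ at time $S$
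and confined to $z+Q_r$ lives for a time at most $(2r)^b$. Success of the last move means
that the unconfined copy reaches distance $r$ from $z$. So by the strong Markov property at
$S$ and \eqref{eq:short}, the probability that some attempt is short-lived is at most
$r\cdot r^{-2}=1/r$. A successful attempt that is not short-lived keeps a particle in
$z+Q_r\subseteq Q_{2r}$ throughout $[S,\,S+(2r)^b]$. This interval contains $[t-r^b,\,t]$, so
$G_r$ occurs. We have proved \eqref{eq:halve}.

Now apply \eqref{eq:halve} to $r,2r,4r,\dots$ until \eqref{eq:top} becomes applicable. Adding
the bounds gives, for every $t$,
\begin{equation}\label{eq:tight0}
\pp^0(\tau=\infty,\ A_t\cap Q_{2r}=\emptyset)\leq\pp^0(\tau=\infty,\ G_r^c)\leq4/r.
\end{equation}

For a general $\mu$, let $H_{y,k}$ be the event that $y\in A_k$ and the copy started from $y$
at time $k$ lives forever. Let $H$ be the union of these events over $y\in\zz^d$ and integers
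$k\geq0$. Since $\pp^\mu(H\mid\cf_k)\geq\theta$ on $\{A_k\neq\emptyset\}$, \eqref{eq:levy}
shows that $\{\tau=\infty\}\subseteq H$ almost surely. So finitely many of the $H_{y,k}$
cover $\{\tau=\infty\}$ up to an arbitrarily small probability. For each of them,
\eqref{eq:tight0} gives
\[\pp^\mu\big(H_{y,k},\ A_t\cap Q_{2r+|y|}=\emptyset\big)\leq4/r\qquad\text{for all }t\geq k,\]
and the proposition follows.
\end{proof}

\section{Complete convergence}\label{sec:cc}

Read through duality, tightness says that a large occupied cube is, in the long run, almost
as good as the fully occupied lattice.

\begin{lem}\label{lem:big}
Assume $\theta>0$, and let $f:\cx\to[-1,1]$ depend on finitely many coordinates. Then
\[\Delta_n:=\limsup_{t\to\infty}\ \sup_{\zeta\geq\chi_{Q_n}}
\Big|\ee^\zeta f(\eta_t)-\int f\,d\onu\Big|\xrightarrow[n\to\infty]{}0.\]
\end{lem}

\begin{proof}
Fix a site $x$. By Lemma \ref{lem:env} and \eqref{eq:dual}, for every $m$,
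\[\lim_{n\to\infty}\liminf_{t\to\infty}\pp^{Q_n}(x\in A_t)
\geq\liminf_{t\to\infty}\pp^{\nu_{Q_m}}(x\in A_t)
=\liminf_{t\to\infty}\pp^{\nu_{\{x\}}}(A_t\cap Q_m\neq\emptyset).\]
By Proposition \ref{prop:tight}, the limit of the right side as $m\to\infty$ is at least
$\pp^{\nu_{\{x\}}}(\tau=\infty)$. By \eqref{eq:density}, this is at least
$\onu(\eta(x)=1)=\lim_t\pp^{\zz^d}(x\in A_t)$. Since $A^{Q_n}_t\subseteq A^{\zz^d}_t$, we get
\[\lim_{n\to\infty}\limsup_{t\to\infty}\pp\big(x\in A^{\zz^d}_t\setminus A^{Q_n}_t\big)=0.\]
If $\zeta\geq\chi_{Q_n}$, the processes started from $\zeta$ and from $\chi_{\zz^d}$ can
differ at $(x,t)$ only if $x\in A^{\zz^d}_t\setminus A^{Q_n}_t$, or if there is no blocking
at $x$ by time $t$. The latter event has probability $e^{-\alpha t}$. To finish, sum over the
sites on which $f$ depends and recall that $\ee^{\zz^d}f(\eta_t)\to\int f\,d\onu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
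If $\theta=0$, then $\onu=\unu$ by Lemma \ref{lem:surv}, so
$\pp^\mu(x\in A_t)\leq\pp^{\zz^d}(x\in A_t)\to0$ for every $x$. As the environment converges
to $\mu_\rho$, the law of $\eta_t$ converges to $\unu$, which is the assertion in this case.

Assume $\theta>0$, and let $f$ be as in Lemma \ref{lem:big}. After extinction only the
environment evolves, so the strong Markov property gives
\begin{equation}\label{eq:dead}
\ee^\mu\big(f(\eta_t);\,\tau<\infty\big)\xrightarrow[t\to\infty]{}
\pp^\mu(\tau<\infty)\int f\,d\unu.
\end{equation}
Let $U_n$ be the first integer time $k$ at which $A_k\supseteq Q_n$. For $r\geq n$, apply
\eqref{eq:levy} with $H=\{U_n<\infty\}$, $J_k=\{A_k\cap Q_r\neq\emptyset\}$ and $p=p_r$. With
Fatou's lemma this gives
\[\pp^\mu(\tau=\infty,\ U_n=\infty)
\leq\liminf_{k\to\infty}\pp^\mu(\tau=\infty,\ A_k\cap Q_r=\emptyset).\]
Letting $r\to\infty$, we see from Proposition \ref{prop:tight} that the left side is zero. On
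the other hand, restarting at $U_n$ shows that
$\pp^\mu(U_n<\infty,\ \tau<\infty)\leq\pp^{Q_n}(\tau<\infty)$. So the events
$\{\tau=\infty\}$ and $\{U_n<\infty\}$ differ by a set of probability at most
$\pp^{Q_n}(\tau<\infty)$. Since $\eta_{U_n}\geq\chi_{Q_n}$, the Markov property at $U_n$
yields
\[\limsup_{t\to\infty}\Big|\ee^\mu\big(f(\eta_t);\,\tau=\infty\big)
-\pp^\mu(\tau=\infty)\int f\,d\onu\Big|\leq\Delta_n+2\,\pp^{Q_n}(\tau<\infty).\]
The right side tends to zero as $n\to\infty$, by Lemmas \ref{lem:big} and \ref{lem:surv}.
Together with \eqref{eq:dead}, this gives the required limit of $\ee^\mu f(\eta_t)$.
Functions of finitely many coordinates determine weak convergence on $\cx$, so the theorem is
proved.
\end{proof}

\begin{rem}
The argument also proves complete convergence for the ordinary contact process on $\zz^d$.
Remove the blockings and unblockings, and let both $\chi_D$ and $\nu_D$ stand for the
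configuration equal to $1$ on $D$ and to $0$ elsewhere. Lemma \ref{lem:env} then follows from
monotonicity, and the other proofs apply with the references to the environment deleted.
\end{rem}

\end{document}
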